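\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Xn}{{\mathcal{L}_n}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Lam}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\df}{{\,\stackrel{\mathrm{def}}{=}\,}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

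\title{On the differences between generic Mordell constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shapira and Weiss attached a generic Mordell constant $\kappa_\mu$ to each diagonally invariant homogeneous measure $\mu$ on the space of lattices. They proved that $\kappa_{\mu_1}<\kappa_{\mu_2}$ if $\mu_1$ is finite and its support is properly contained in that of $\mu_2$. We show that the difference is at least $c(\mu_2)\disc(\mu_1)^{-1/(e-1)}$, where $e$ is the relative degree of the associated fields, and that this exponent is optimal for every $e$. The bound extends to all the infinite measures covered by their theorem. It has a counterpart, also sharp, for bounded orbits which are not assumed to be homogeneous. We also show that $\kappa_\mu$ is always algebraic, and that for every real quadratic field $F$ the strict inequality fails for some pair of measures with associated algebras $F\subset F\oplus F$.
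\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Mordell constant and its generic values}
Fix $n\ge2$ and a lattice $\Lam\subset\R^n$, with covolume $\Vol(\Lam)$. A box $\mathcal B=\prod_i[-a_i,a_i]$ is \emph{admissible} for $\Lam$ when the origin is the only lattice point in its interior, and the \emph{Mordell constant} of $\Lam$ is
$$
\kappa(\Lam)\df\sup_{\mathcal B\text{ admissible}}\frac{\Vol(\mathcal B)}{2^n\Vol(\Lam)}.
$$
It is at most $1$ by Minkowski's theorem. For the classical theory see \cite[Chap.~3]{GL} and \cite{Gruber,Ramharter}. We view $\kappa$ as a function on the space $\Xn$ of unimodular lattices, where it is constant along orbits of the positive diagonal subgroup $A$ of $G\df\SL_n(\R)$.

In this paper a \emph{homogeneous measure} is the $H$-invariant locally finite measure on a closed orbit $H\Lam\subset\Xn$, for a closed connected group $A\subset H\subset G$. It may be infinite. Shapira and Weiss \cite{SW} showed that for such a measure $\mu$, the function $\kappa$ is almost everywhere equal to
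$$
\kappa_\mu\df\max\{\kappa(\Lam):\Lam\in\supp(\mu)\}.
$$
For the Haar measure on $\Xn$ this value is $1$. Their main result \cite[Thm.~1.4]{SW} is that
\begin{equation}\label{eq: SW}
\mu_1\text{ finite},\ \ \supp(\mu_1)\varsubsetneq\supp(\mu_2)\quad\Longrightarrow\quad\kappa_{\mu_1}<\kappa_{\mu_2}.
\end{equation}
Their proof is by contradiction and gives no estimate for the difference. We determine how small the difference can be, and examine how far the hypotheses on $\mu_1$ can be relaxed.

\subsection{The size of the gap}
For a partition $\PPP$ of $\{1,\dots,n\}$, let $\Mat(\PPP)$ be the algebra of real matrices whose $(i,j)$ entry vanishes unless $i$ and $j$ lie in the same block. Let $D(\PPP)$ be its center, and let $H(\PPP)$ be the identity component of $G\cap\Mat(\PPP)$. The support of a homogeneous measure $\mu$ always has the form $H(\PPP)\Lam$. Writing $V_\Lam$ for the $\Q$-span of $\Lam$, put
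\begin{equation}\label{eq: algebra}
\begin{split}
B_\mu&\df\{b\in D(\PPP):bV_\Lam\subset V_\Lam\},\\
\OO_\mu&\df\{b\in D(\PPP):b\Lam\subset\Lam\}.
\end{split}
\end{equation}
Both are independent of the choice of $\Lam$ in the orbit. The first is the \emph{associated algebra} of \cite{SW}. It is a direct sum of totally real number fields, and it is a field exactly when $\mu$ is finite. The second is an order in $B_\mu$. Its discriminant is a positive integer, which we denote by $\disc(\mu)$. For compact $A$-orbits this is the invariant used in \cite{ELMV}.

\begin{dfn}
Suppose $\supp(\mu_1)\subset\supp(\mu_2)$, so that $B_{\mu_2}\subset B_{\mu_1}$. The \emph{relative degree} $e(\mu_1,\mu_2)$ is the largest of the degrees $[F:K]$, where $F$ runs over the simple factors of $B_{\mu_1}$ and $K$ is the projection of $B_{\mu_2}$ to $F$.
\end{dfn}

Under the hypotheses of \eqref{eq: SW} both algebras are fields, and $e(\mu_1,\mu_2)=[B_{\mu_1}:B_{\mu_2}]\ge2$. In general, $e(\mu_1,\mu_2)\geq 2$ means that the inclusion of algebras is \emph{non-essential} in the terminology of \cite{SW}. This is the hypothesis under which \eqref{eq: SW} is extended to infinite measures in \cite[Thm.~6.1]{SW}. Our main result strengthens both statements.

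\begin{thm}\label{thm: main}
For every homogeneous measure $\mu_2$ on $\Xn$ there is $c>0$ with the following property. If $\mu_1$ is a homogeneous measure with $\supp(\mu_1)\subset\supp(\mu_2)$ and $e\df e(\mu_1,\mu_2)\ge2$, then
$$
\kappa_{\mu_2}-\kappa_{\mu_1}\ \ge\ c\,\disc(\mu_1)^{-1/(e-1)}.
$$
\end{thm}

In particular, if $\mu$ is finite and its field has degree $d\ge2$, then $\kappa_\mu\le1-c_n\disc(\mu)^{-1/(d-1)}$.

\subsection{Bounded orbits}
For $\Lam\in\Xn$ let
$$
\lambda(\Lam)\df\inf\{|v_1\cdots v_n|:v\in\Lam\sm\{0\}\}.
$$
Gruber \cite{Gruber} proved that for $n=2$ one has $\kappa(\Lam)<1$ if and only if $\lambda(\Lam)>0$. In any dimension, $\lambda(\Lam)>0$ implies $\kappa(\Lam)<1$ by Haj\'os' theorem on cube tilings \cite{Hajos}. We obtain a quantitative statement which holds inside every homogeneous space.

\begin{thm}\label{thm: bounded}
Let $\mu$ be a homogeneous measure on an orbit of $H(\PPP)$, and suppose that $\PPP$ has a block of size $m\ge2$. Then there is $c>0$ such that for all $\Lam\in\supp(\mu)$,
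$$
\kappa_\mu-\kappa(\Lam)\ \ge\ c\,\lambda(\Lam)^{2/(m-1)}.
$$
\end{thm}

By Mahler's criterion, $\lambda$ is bounded away from zero on a compact $A$-invariant set. So for compact supports the homogeneity of $\mu_1$ can be dropped from \eqref{eq: SW}.

\begin{cor}
Let $\mu$ be homogeneous and let $Y\varsubsetneq\supp(\mu)$ be a nonempty compact $A$-invariant set. Then $\sup_Y\kappa<\kappa_\mu$.
\end{cor}

Neither of the two exponents can be improved.

\begin{thm}\label{thm: sharp}
For each $n\ge2$ there is $C>0$ such that the following hold.
\begin{enumerate}
\item Let $2\le e\le n$ and let $\mu_2$ be the Haar measure on $\Xn$. There are homogeneous measures $\mu_1$ of arbitrarily large discriminant, with $e(\mu_1,\mu_2)=e$ and
$$\kappa_{\mu_2}-\kappa_{\mu_1}\le C\disc(\mu_1)^{-1/(e-1)}.$$
If $e$ divides $n$, they can be taken to be finite.
\item There are $\Lam\in\Xn$ with $\lambda(\Lam)$ positive and arbitrarily small, and $1-\kappa(\Lam)\le C\lambda(\Lam)^{2/(n-1)}$.
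\end{enumerate}
\end{thm}

The proofs also give arithmetic information on the generic values.

\begin{thm}\label{thm: algebraic}
For every homogeneous measure $\mu$, the number $\kappa_\mu$ lies in the totally real number field generated by the entries of the matrices in $B_\mu$.
\end{thm}

\subsection{Essential inclusions}
When $e(\mu_1,\mu_2)=1$ the strict inequality can fail. The examples in \cite{SW}, such as $A\Z^n\subset\Xn$, come from inclusions $\Q\subset\Q^s$, and in them both generic values equal $1$. One might therefore hope that splitting a rational factor is the only obstruction. For a pair with algebras $\Q(\sqrt2)\subset\Q(\sqrt2)\oplus\Q(\sqrt2)$, the question of strictness is raised in \cite[Example~6.3]{SW}. We show that the hope is unfounded, and that the algebras alone do not decide the matter.

\begin{thm}\label{thm: essential}
Let $F\neq\Q$ be a totally real field and $n=2[F:\Q]$. Consider pairs of homogeneous measures on $\Xn$ with $\supp(\mu_1)\varsubsetneq\supp(\mu_2)$, for which $B_{\mu_2}\subset B_{\mu_1}$ is isomorphic to the diagonal inclusion $F\subset F\oplus F$.
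\begin{enumerate}
\item If $F$ is quadratic, there are infinitely many such pairs with $\kappa_{\mu_1}=\kappa_{\mu_2}$.
\item For every $F$ there is such a pair with $\kappa_{\mu_1}<\kappa_{\mu_2}$.
\end{enumerate}
\end{thm}

For part (1) we compute $\kappa_{\mu_2}$ exactly, see Proposition~\ref{prop: exact}. As a consequence we get a converse to \cite[Thm.~6.1]{SW} for small algebras.

\begin{cor}\label{cor: converse}
Let $B_2\varsubsetneq B_1$ be direct sums of totally real fields with the same unit, and suppose $\dim_\Q B_1\le5$. The inequality $\kappa_{\mu_1}<\kappa_{\mu_2}$ holds for all nested pairs of homogeneous measures realizing this inclusion if and only if the inclusion is non-essential.
\end{cor}

\subsection{The method and related work}
As in \cite[\S6]{SW}, we look at the lattice points on the boundary of an extremal cube, and we exploit Galois conjugacy. The additional ingredient is Proposition~\ref{prop: stability}. It says that a nearly extremal lattice in $\supp(\mu)$ has the form $(I+E)\Lam_0$, where $\Lam_0$ is extremal and has algebraic coordinates, and every cyclic product $E_{i_1i_2}\cdots E_{i_\ell i_1}$ is bounded by a multiple of the loss in density. From this we build a nonzero algebraic number with $e-1$ small conjugates and estimate its norm.

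For the Haar measure the extremal lattices are the cube tilings. Their neighborhoods were analyzed, starting from Haj\'os' classification, by Kleinbock, Str\"ombergsson and Yu \cite{KSY} and by Frijio \cite{Frijio}. The role of cyclic products in that case is already found in \cite{Frijio}. We know of no such classification for other homogeneous measures, and our proof does not use one. The passage from principal minors to cyclic products in Lemma~\ref{lem: cycles} follows an argument of Lin and Sturmfels \cite{LS}; see also Xie \cite[\S9]{Xie} for a quantitative version.

\subsection{Organization of the paper}
In \S\ref{sec: generalities} we collect the facts we need from \cite{SW} and prove two lemmas in linear algebra. Nearly extremal lattices are studied in \S\ref{sec: critical}, where we also deduce Theorem~\ref{thm: algebraic}. Theorems~\ref{thm: main} and~\ref{thm: bounded} are proved in \S\ref{sec: gaps}, Theorem~\ref{thm: sharp} in \S\ref{sec: examples}, and the results on essential inclusions in \S\ref{sec: e=1}.

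\subsection{Caveat to the reader}
The constants $c$ come from a compactness argument, and we do not know whether they can be chosen to depend on $n$ only. Theorem~\ref{thm: sharp} uses the Haar measure as the ambient measure, and a better exponent may hold for a particular smaller one. We do not decide whether equality can occur for an inclusion $F\subset F^s$ with $F\ne\Q$, $s\ge2$ and $s[F:\Q]\ge6$. Finally, the proof of Theorem~\ref{thm: essential}(1) needs orders of large discriminant. It applies to suborders of $\Z[\sqrt2]$, but not to the maximal order itself, which is the one in \cite[Example~6.3]{SW}.

\section{Generalities}\label{sec: generalities}
For a matrix $g$, we write $\|g\|$ for the largest absolute value of an entry, and $g_J$ for the principal submatrix with index set $J$. The coordinate projection $\R^n\to\R^J$ is $\pi_J$, and $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. The notations $x\ll y$ and $x=O(y)$ mean $|x|\le Cy$, and $x\asymp y$ means $x\ll y\ll x$.

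\subsection{Homogeneous spaces}
The following facts are taken from \cite[\S1, Props.~2.1, 3.2, 4.3, Thms.~4.2, 4.5, Cor.~5.1]{SW}.

\begin{prop}\label{prop: SW}
\begin{enumerate}
\item The function $\kappa$ is lower semi-continuous. For lattices in complementary coordinate subspaces we have $\kappa(\Lam\oplus\Lam')=\kappa(\Lam)\kappa(\Lam')$.
\item The support of a homogeneous measure is an orbit of some $H(\PPP)$. For any $\PPP$ and $\Lam$, the algebra defined in \eqref{eq: algebra} has dimension at most $|\PPP|$ over $\Q$. The orbit $H(\PPP)\Lam$ is closed if and only if equality holds, and it has finite volume if and only if the algebra is moreover a field.
\item For a homogeneous measure $\mu$, the algebra $B_\mu$ is a direct sum of totally real fields. For a block $Q$, let $\sigma_Q(b)$ be the scalar by which $b\in B_\mu$ acts on $\R^Q$. Then $Q\mapsto\sigma_Q$ is a bijection between the blocks and the homomorphisms $B_\mu\to\R$.
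\item If $\supp(\mu_1)\subset\supp(\mu_2)$, then the partition of $\mu_1$ refines that of $\mu_2$, and $B_{\mu_2}\subset B_{\mu_1}$.
\end{enumerate}
\end{prop}

Let $\mu$ be a homogeneous measure with support $X$ and partition $\PPP$. We write $\wt X$ for the set of all dilates of lattices in $X$. For a block $Q$, let $K_Q\df\sigma_Q(B_\mu)$, which is a real number field.

\begin{dfn}
A lattice $\Lam\in\wt X$ is \emph{standard} if $\pi_Q(\Lam)\subset(K_Q)^Q$ for every block $Q$.
\end{dfn}

For the Haar measure this just means that $\Lam\subset\Q^n$.

\begin{lem}\label{lem: standard}
Let $\Lam\in\wt X$ and let $Q$ be a block.
\begin{enumerate}
\item $\pi_Q(V_\Lam)$ is the $K_Q$-span of a basis of $\R^Q$.
\item Suppose that $\Lam$ is standard and $i\in Q$. Then there are an integer $q\geq1$, a vector $v\in\Lam$ with $\pi_Q(v)=q\mathbf e_i$, and a matrix $\Pi\in\Mat(\PPP)$ such that $q\Pi\Lam\subset\Lam$ and $\Pi_Q$ is the coordinate projection onto $\R\mathbf e_i$.
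\end{enumerate}
\end{lem}

\begin{proof}
Write $B_\mu=\bigoplus K_j$ as a sum of fields, and correspondingly $V_\Lam=\bigoplus V_j$, where $V_j$ is a $K_j$-vector space. The homomorphism $\sigma_Q$ factors through one $K_j$, and $\pi_Q$ vanishes on the other summands of $V_\Lam$. Since $\R^Q$ is the $\sigma_Q$-eigenspace of $B_\mu$ in $\R^n=V_\Lam\otimes_\Q\R$, the map $\pi_Q$ induces an isomorphism $V_j\otimes_{K_j,\sigma_Q}\R\to\R^Q$. This proves (1).

If $\Lam$ is standard, comparing dimensions shows that $\pi_Q:V_j\to(K_Q)^Q$ is a semilinear bijection. So $\mathbf e_i\in\pi_Q(V_\Lam)$. Pull back the projection onto the $i$-th coordinate to $V_j$, and extend it by zero to $V_\Lam$. The result commutes with $B_\mu$, so its real-linear extension $\Pi$ lies in $\Mat(\PPP)$. Choose $q$ to clear denominators.
\end{proof}

\subsection{Principal minors and cycles}
Let $E$ be an $n\times n$ matrix. The \emph{weight} of a walk $\gamma=(i_0\to i_1\to\dots\to i_\ell)$ in $\{1,\dots,n\}$ is $w(\gamma)\df E_{i_0i_1}\cdots E_{i_{\ell-1}i_\ell}$. The walk is a \emph{cycle} if $\ell\ge1$, $i_\ell=i_0$, and $i_1,\dots,i_\ell$ are distinct.

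\begin{lem}\label{lem: cycles}
Let $\delta\ge0$. Suppose $\|E\|\le1$ and $|\det E_J|\le\delta$ for all $J\ne\varnothing$. Then, with implied constants depending only on $n$:
\begin{enumerate}
\item Every cycle has weight $O(\delta)$.
\item Suppose also that $g\df I+E$ satisfies $\det g\ge1$. Then for $i\ne j$,
$$
g_{ij}g_{ji}\ll\delta,\qquad g_{ji}(g^{-1})_{ij}\ll\delta.
$$
If $\Theta$ is diagonal and $M\df g^{-1}\Theta g$, then for $i\ne j$,
$$
M_{ii}-\Theta_{ii}\ll\|\Theta\|\delta,\qquad M_{ij}M_{ji}\ll\|\Theta\|^2\delta.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on the length $\ell$, the case $\ell=1$ being part of the hypothesis. Let $|J|=\ell\ge2$. In the expansion of $\det E_J$, a permutation with more than one cycle contributes $O(\delta)$. So the sum of the weights of the cycles with vertex set $J$, taken up to rotation, is $O(\delta)$.

Among these cycles let $\gamma_0$ maximize $|w|$, and let $\gamma$ be any other. Some edge $i\to j$ of $\gamma$ is not an edge of $\gamma_0$. Together with the arc of $\gamma_0$ from $j$ to $i$, it forms a cycle of length less than $\ell$. Remove this cycle from the multiset of edges of $\gamma_0$ and $\gamma$. In what remains, each vertex has equal in-degree and out-degree, so the remaining edges split into cycles. The number of these edges is strictly between $\ell$ and $2\ell$, so one of these cycles also has length less than $\ell$. Since $\|E\|\le1$, we get $w(\gamma_0)w(\gamma)\ll\delta^2$.

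Thus either $|w(\gamma_0)|\le\delta$, or $w(\gamma)\ll\delta$ for all $\gamma\ne\gamma_0$. In the second case the bound on the sum gives $w(\gamma_0)\ll\delta$.

(2) Put $p_{ii}=1$. For $i\ne j$, let $p_{ij}$ be the largest absolute weight of a walk from $i$ to $j$. Then $p_{il}p_{lj}\le p_{ij}$ for all $i,j,l$. A closed walk splits into cycles, so (1) gives $p_{ij}p_{ji}\ll\delta$ for $i\ne j$. Clearly $g_{ij}\ll p_{ij}$. By Cramer's rule,
$$
(g^{-1})_{ij}\det g=\sum_{\tau(j)=i}\pm\prod_{l\ne j}g_{l\tau(l)},
$$
where $\tau$ runs over permutations. For $i\neq j$ each product contains the weight of the walk $i\to\tau(i)\to\dots\to j$. Hence $(g^{-1})_{ij}\ll p_{ij}$, and therefore $M_{ij}\ll\|\Theta\|p_{ij}$. The four estimates follow, using for the third that
\[
M_{ii}-\Theta_{ii}=\sum_{l\ne i}(g^{-1})_{il}\,g_{li}\,(\Theta_{ll}-\Theta_{ii}).\qedhere
\]
\end{proof}

\section{Critical lattices and consequences}\label{sec: critical}
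Fix a homogeneous measure $\mu$, with support $X$ and partition $\PPP$. We call $\Lam$ a \emph{packing lattice} if the cube $\CC\df[-1,1]^n$ is admissible for it. If a box $\mathcal B$ is admissible for a lattice in $X$, the positive diagonal map taking $\mathcal B$ to $\CC$ produces a packing lattice in $\wt X$ of covolume $2^n/\Vol(\mathcal B)$. Every packing lattice in $\wt X$ arises in this way, so the infimum of their covolumes is $1/\kappa_\mu$.

We define the \emph{excess} of a packing lattice $\Lam\in\wt X$ to be
$$\kappa_\mu\Vol(\Lam)-1\ \ge\ 0,$$
and call $\Lam$ \emph{critical} (for $\mu$) if its excess is zero. Since $X$ is closed, Mahler's criterion shows that a sequence of packing lattices in $\wt X$ whose excess tends to zero has a subsequence converging to a critical lattice. In particular critical lattices exist.

\begin{prop}\label{prop: stability}
Let $\Lam_k\in\wt X$ be packing lattices with excess $\delta_k\to0$. After passing to a subsequence, $\Lam_k=h_k\Lam_\infty$, where $\Lam_\infty$ is critical, $h_k\in\Mat(\PPP)$ and $h_k\to I$. Moreover there are finite sets $S_1,\dots,S_n\subset\Lam_\infty$ such that the affine space
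$$
\Phi\df\{h\in\Mat(\PPP):(hv)_i=1\text{ for all $i$ and all }v\in S_i\}
$$
contains $I$, and there is a neighborhood $U$ of $I$ in $\Phi$, with the following properties.
\begin{enumerate}
\item For every $h\in U$, the lattice $h\Lam_\infty$ is critical.
\item Let $h\in U$, and write $g=h_kh^{-1}=I+E$, so that $\Lam_k=g(h\Lam_\infty)$. For all large $k$ we have $\|E\|\le1$, $\det g=1+\delta_k$, and
$$
\det g_J\ge1,\qquad|\det E_J|\le2^n\delta_k\qquad\text{for all }J\ne\varnothing.
$$
\item For some $h\in U$, the lattice $h\Lam_\infty$ is standard.
\end{enumerate}
\end{prop}

\begin{proof}
We divide the argument into steps.

\medskip
\noindent\textbf{Step 1.}
Pass to a subsequence converging to a critical lattice $\Lam_\infty$. The orbit map of a closed orbit is open, so $\Lam_k=h_k\Lam_\infty$ with $h_k\in\Mat(\PPP)$ and $h_k\to I$. Let
$$W\df\{h\in\Mat(\PPP):\|h-I\|<\varepsilon\}.$$
We choose $\varepsilon$ so small that for all $h,h'\in W$, the matrix $h$ is a positive multiple of an element of $H(\PPP)$, $\|h'h^{-1}-I\|\le1$, and $h$ maps no point of $\Lam_\infty\sm\CC$ into $\CC$.

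Let $S$ be the finite set $\Lam_\infty\cap\partial\CC$. Passing to a subsequence, we may assume that the sets
$$
S_i\df\{v\in S:v_i=1,\ (h_kv)_i\ge1\}
$$
do not depend on $k$. Clearly $I\in\Phi$. If $v\in S$, then $|(h_kv)_i|\ge1$ for some $i$, because $\Lam_k$ is a packing lattice. For large $k$ this forces $v_i=\pm1$, with the sign of $(h_kv)_i$. So $S=\bigcup_i\pm S_i$.

It follows that if $h\in W$ satisfies $(hv)_i\ge1$ for all $i$ and all $v\in S_i$, then $h\Lam_\infty$ is a packing lattice in $\wt X$. Since $\Lam_\infty$ is critical, we obtain
\begin{equation}\label{eq: cone}
h\in W,\ \ (hv)_i\ge1\text{ for all $i$ and }v\in S_i\quad\Longrightarrow\quad\det h\ge1.
\end{equation}

\medskip
\noindent\textbf{Step 2.}
Let $U\df\Phi\cap W$. Each condition defining $U$ involves a single row. So $U=U_1\times\dots\times U_n$, where the set $U_i$ of allowed $i$-th rows is open in an affine space. By \eqref{eq: cone} we have $\det\ge1$ on $U$, with equality at $I$.

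Given $h\in U$, replace the rows of $I$ by those of $h$, one at a time. At each stage the determinant is an affine function of the row being replaced, and it attains its minimum over $U_i$ at the current row. It is therefore constant on $U_i$. Hence $\det h=1$, which proves (1).

\medskip
\noindent\textbf{Step 3.}
Fix $h\in U$. We move each row from $h$ towards $h_k$, allowing it to go twice as far. For $t\in[0,2]^n$ let
$$
h(t)\df h+\diag(t)(h_k-h)=\big(I+\diag(t)E\big)h.
$$
Then $\|h(t)-I\|\le\|h-I\|+2\|h_k-I\|$, so $h(t)\in W$ for all $t\in[0,2]^n$ once $k$ is large. For $v\in S_i$ we have
$$(h(t)v)_i=1+t_i\big((h_kv)_i-1\big)\ge1.$$
By \eqref{eq: cone} and Step 2, the polynomial
$$
f(t)\df\det\big(I+\diag(t)E\big)-1=\sum_{J\ne\varnothing}\det E_J\prod_{j\in J}t_j
$$
is nonnegative on $[0,2]^n$. Evaluating it at the indicator vector $\mathbf 1_J$ gives $\det g_J\ge1$.

At the center of $[0,2]^n$ its value is $\det g-1=\delta_k$. Since $f$ is affine in each variable, this is the average of its values at the $2^n$ vertices. So each of these values lies in $[0,2^n\delta_k]$. Finally,
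$$
2^{|J|}\det E_J=\sum_{J'\subset J}(-1)^{|J\sm J'|}f(2\cdot\mathbf 1_{J'}),
$$
and (2) follows.

\medskip
\noindent\textbf{Step 4.}
Let $i$ lie in the block $Q$, and view the $i$-th row of $h$ as a linear form on $\R^Q$. Take as coordinates its values on the basis given by Lemma~\ref{lem: standard}(1) for $\Lam_\infty$. In these coordinates the equations $(hv)_i=1$, $v\in S_i$, have coefficients in $K_Q$. So the solutions with coordinates in $K_Q$ are dense among the real solutions. Choosing such a solution in each $U_i$ proves (3).
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{thm: algebraic}]
Applying Proposition~\ref{prop: stability} to a constant sequence of critical lattices, we find a standard critical lattice. Its covolume is $1/\kappa_\mu$, and the entries of any basis matrix lie in the compositum of the fields $K_Q$.
\end{proof}

\section{Gaps among the $\kappa_\mu$}\label{sec: gaps}
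In this section and in \S\ref{sec: e=1} we argue along sequences. Implied constants may depend on the sequence and on the matrix $h$ chosen in Proposition~\ref{prop: stability}, but not on the index, which is always taken to be large.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Suppose the statement fails for $\mu_2$. Then there are $e\ge2$ and homogeneous measures $\nu_k$ supported in $\supp(\mu_2)$, with $e(\nu_k,\mu_2)=e$ and
$$(\kappa_{\mu_2}-\kappa_{\nu_k})^{e-1}\disc(\nu_k)\to0.$$
In particular $\kappa_{\nu_k}\to\kappa_{\mu_2}$. Let $\Lam_k$ be critical for $\nu_k$. Its excess with respect to $\mu_2$ is $\delta_k=\kappa_{\mu_2}/\kappa_{\nu_k}-1$, so
\begin{equation}\label{eq: contra}
\delta_k^{e-1}\disc(\nu_k)\to0.
\end{equation}
Apply Proposition~\ref{prop: stability} to $\mu_2$, and fix $h\in U$ such that $\Lam_0\df h\Lam_\infty$ is standard for $\mu_2$. Then $\Lam_k=g\Lam_0$, and Lemma~\ref{lem: cycles} applies to $g$ with $\delta=2^n\delta_k$.

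\medskip
\noindent\textbf{Step 1.}
We construct an algebraic number with small norm. Let $F$ be a simple factor of $B_{\nu_k}$ which has degree $e$ over the projection $K$ of $B_{\mu_2}$. We regard $F$ as an ideal of $B_{\nu_k}$. By Proposition~\ref{prop: SW}(3), each embedding $\rho:F\to\R$ corresponds to a block $R_\rho$ of the partition of $\nu_k$. An element $b\in F$ acts by $\rho(b)$ on $R_\rho$, and by zero on all remaining coordinates.

Let $\rho_1,\dots,\rho_e$ be the extensions to $F$ of one embedding of $K$. They induce the same homomorphism on $B_{\mu_2}$. So the blocks $R_{\rho_1},\dots,R_{\rho_e}$ lie in a single block $Q$ of the partition of $\mu_2$. Choose $i\in R_{\rho_1}$. Passing to a subsequence, we may assume that $Q$ and $i$ do not depend on $k$.

Let $q$ and $\Pi$ be given by Lemma~\ref{lem: standard}(2) for $\Lam_0$, and put $T\df g\Pi g^{-1}$. Then $\|T\|\ll1$ and $qT\Lam_k\subset\Lam_k$. Hence
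\begin{equation}\label{eq: integral}
q\tr(bT)\in\Z\qquad\text{for all }b\in\OO_{\nu_k}.
\end{equation}
In particular $b\mapsto\tr(bT)$ is a $\Q$-valued linear form on $F$. So there is $\xi\in F$ with $\tr(bT)=\Tr_{F/\Q}(\xi b)$ for all $b\in F$. By linear independence of the embeddings,
$$
\rho(\xi)=\sum_{j\in R_\rho}T_{jj}\qquad\text{for every }\rho:F\to\R.
$$
For $j\in Q$ we have $T_{jj}=g_{ji}(g^{-1})_{ij}$. These numbers add up to $1$, and by Lemma~\ref{lem: cycles} they are $O(\delta_k)$ when $j\ne i$. Therefore
$$
\rho_1(\xi)=1+O(\delta_k),\qquad\rho_s(\xi)\ll\delta_k\quad(2\le s\le e),
$$
and the other conjugates of $\xi$ are bounded. We conclude that
\begin{equation}\label{eq: norm small}
0<|N_{F/\Q}(\xi)|\ll\delta_k^{e-1}.
\end{equation}

\medskip
\noindent\textbf{Step 2.}
We bound the norm from below. Let $x_1,\dots,x_d$ be a $\Z$-basis of $\mathfrak c\df\OO_{\nu_k}\cap F$, where $d=[F:\Q]$. Each product $x_rx_s$ lies in $\mathfrak c$. So by \eqref{eq: integral},
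$$
q^d\,N_{F/\Q}(\xi)\,\disc(\mathfrak c)=\det\big(\Tr_{F/\Q}(q\xi x_rx_s)\big)_{r,s}
$$
is a nonzero integer.

The simple factors of $B_{\nu_k}$ are orthogonal for the trace form, which is positive definite. So $\disc(\nu_k)=\disc(\mathfrak c)\disc(\OO')$, where $\OO'$ is the projection of $\OO_{\nu_k}$ to the sum of the other factors. (If there are none, put $\disc(\OO')=1$.) Since $\OO'$ is an order, $\disc(\OO')\ge1$. Hence $|N_{F/\Q}(\xi)|\ge q^{-n}\disc(\nu_k)^{-1}$. Together with \eqref{eq: norm small}, this contradicts \eqref{eq: contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: bounded}]
Otherwise there are $\Lam'_k\in X\df\supp(\mu)$ with $\lambda_k\df\lambda(\Lam'_k)>0$ and $\kappa_\mu-\kappa(\Lam'_k)=o(\lambda_k^{2/(m-1)})$. Note that $\lambda_k\le1$ by Minkowski's theorem. Choose an admissible box for $\Lam'_k$ whose volume is within $\lambda_k^{2/(m-1)}/k$ of the supremum, and map it to $\CC$. This gives a packing lattice $\Lam_k\in\wt X$ with excess
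$$\delta_k=o\big(\lambda_k^{2/(m-1)}\big).$$
The diagonal map used has determinant at least $1$. So $|v_1\cdots v_n|\ge\lambda_k$ for all nonzero $v\in\Lam_k$.

As before, write $\Lam_k=g\Lam_0$ along a subsequence, with $\Lam_0$ fixed and standard. Let $Q$ be a block of size $m$. For each $j\in Q$, Lemma~\ref{lem: standard}(2) gives $v^{(j)}\in\Lam_0$ such that $\pi_Q(v^{(j)})$ is a nonzero multiple of $\mathbf e_j$. The vector $gv^{(j)}\in\Lam_k$ is bounded, and for $i\in Q$ its $i$-th coordinate is a fixed multiple of $g_{ij}$. Hence
$$\lambda_k\ll\prod_{i\in Q\sm\{j\}}|g_{ij}|.$$
Multiplying over $j\in Q$ and using Lemma~\ref{lem: cycles}, we get
$$
\lambda_k^m\ll\prod_{i,j\in Q,\ i<j}|g_{ij}g_{ji}|\ll\delta_k^{m(m-1)/2}.
$$
So $\lambda_k^{2/(m-1)}\ll\delta_k$, a contradiction.
\end{proof}

\section{Examples}\label{sec: examples}
The lattices which prove Theorem~\ref{thm: sharp} are small rotations of $\Z^e$.

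\begin{prop}\label{prop: examples}
Let $e\ge2$. For infinitely many positive integers $N$ there is $\Lam\in\mathcal L_e$ with a compact diagonal orbit, whose order $\OO$ satisfies, with constants depending only on $e$,
$$
1-\kappa(\Lam)\ll N^{-2},\qquad\disc(\OO)\ll N^{2(e-1)},\qquad\lambda(\Lam)\ge\disc(\OO)^{-1/2}.
$$
\end{prop}

\begin{proof}
Let $M$ be the symmetric matrix obtained by adding $1/N$ to every entry of $\diag(1,2,\dots,e)$. Its characteristic polynomial is $P(x)-P'(x)/N$, where $P(x)=\prod_{j=1}^e(x-j)$. Since $P$ and $P'$ are coprime, $yP(x)-P'(x)$ is irreducible in $\Q[x,y]$. By Hilbert's irreducibility theorem, the characteristic polynomial is irreducible for infinitely many positive integers $N$. We consider large $N$ of this kind.

The eigenvalues of $\diag(1,\dots,e)$ are simple. So there is $u\in\SO(e)$ with $\|u-I\|\ll1/N$ such that $uMu^{-1}$ is diagonal. Put $\Lam\df u\Z^e$. Its associated algebra is $u\Q[M]u^{-1}$, a field of degree $e$, so its orbit is compact.

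Let $\eta\ll1/N$ be the Euclidean operator norm of $u-I$. For nonzero $z\in\Z^e$ we have $\|z\|_2^2\ge\|z\|_1$, and so
$$
\|z\|_1\|uz\|_\infty\ge\langle z,uz\rangle=\|z\|_2^2-\tfrac12\|uz-z\|_2^2\ge(1-\tfrac12\eta^2)\|z\|_1.
$$
Thus $\kappa(\Lam)\ge(1-\frac12\eta^2)^e$, which gives the first estimate.

For $1\le j\le e$, the solution of $(M-j)x=z$ is
$$
x_i=\frac{z_i-z_j}{i-j}\quad(i\ne j),\qquad x_j=Nz_j-\sum_{i\ne j}x_i.
$$
So $M_j\df e!\,(M-j)^{-1}$ is an integer matrix, and its entries and eigenvalues are $O(N)$. The matrices $I,M_1,\dots,M_{e-1}$ are linearly independent over $\Q$, since a relation would give a nonzero polynomial of degree less than $e$ annihilating $M$. Their conjugates by $u$ therefore span a subgroup of finite index in $\OO$. The discriminant of this subgroup is the square of the determinant of the matrix of their eigenvalues, and this determinant is $O(N^{e-1})$. This gives the second estimate.

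Finally, for nonzero $v\in\Lam$, the group $\OO v$ is a sublattice of $\Lam$. Its covolume $\disc(\OO)^{1/2}|v_1\cdots v_e|$ is thus at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sharp}]
Let $\Lam$ be as in Proposition~\ref{prop: examples}, and let $F$ be its field. Suppose first that $n=em$. Let $\Lam'$ be the direct sum of $m$ copies of $\Lam$. Let $\PPP$ be the partition whose $j$-th block consists of the $j$-th coordinates of all the copies. By Proposition~\ref{prop: SW}(2), $H(\PPP)\Lam'$ carries a finite homogeneous measure $\mu_1$ with algebra $F$ and order $\OO$. We have $\kappa_{\mu_1}\ge\kappa(\Lam)^m$.

If $e$ does not divide $n$, let $\mu_1$ be the homogeneous measure on $A(\Lam\oplus\Z^{n-e})$. Its algebra is $F\oplus\Q^{n-e}$, its order is $\OO\oplus\Z^{n-e}$, and $\kappa_{\mu_1}=\kappa(\Lam)$.

In both cases $e(\mu_1,\mu_2)=e$, $\disc(\mu_1)=\disc(\OO)$, and
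$$1-\kappa_{\mu_1}\ll N^{-2}\ll\disc(\mu_1)^{-1/(e-1)}.$$
The discriminants tend to infinity with $N$ by Theorem~\ref{thm: main}. This proves (1).

For (2) take $e=n$. Then $1-\kappa(\Lam)\ll N^{-2}\ll\lambda(\Lam)^{2/(n-1)}$, and $\lambda(\Lam)\to0$ by Theorem~\ref{thm: bounded}.
\end{proof}

\section{The case $e=1$}\label{sec: e=1}
For positive integers $r$ and $N$, let $\theta>0>\theta'$ be the roots of $x^2=Nx+r$, and put $\Theta\df\diag(\theta,\theta,\theta',\theta')$. Note that $\theta+\theta'=N$ and $(\theta-\theta')^2=N^2+4r$.

\begin{prop}\label{prop: exact}
For each $r$ there is $N_0$ such that for $N\ge N_0$, every lattice $\Lam\subset\R^4$ with $\Theta\Lam\subset\Lam$ satisfies
$$\kappa(\Lam)\le\frac{\theta^2}{N^2+4r}.$$
\end{prop}

We first draw the consequences, and prove the proposition at the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm: essential}]
(1) Write $F=\Q(\sqrt r)$. For each of the infinitely many solutions of $x^2-ry^2=1$ in positive integers, put $N=2ry$. Then $N^2+4r=4rx^2$, so $\Q(\theta)=F$. Let
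$$
u\df\begin{pmatrix}1&1/\theta\\ \theta'&1\end{pmatrix},\qquad\text{so that}\qquad
u\begin{pmatrix}N&1\\ r&0\end{pmatrix}=\begin{pmatrix}\theta&0\\0&\theta'\end{pmatrix}u.
$$
Then $u\Z^2$ is a packing lattice. Indeed, let $z\in\Z^2$ be nonzero. If $z_1\ne0$ and $z_1z_2\ge0$, then $|z_1+z_2/\theta|\ge1$. Otherwise $z_2\ne0$ and $z_1z_2\le0$, so $|\theta'z_1+z_2|\ge1$. Hence $\kappa(u\Z^2)\ge1/\det u=\theta/(\theta-\theta')$.

Place copies of $u\Z^2$ in the coordinates $\{1,3\}$ and $\{2,4\}$, and let $\Lam\in\mathcal L_4$ be the rescaled direct sum. Let $\PPP=\{\{1,2\},\{3,4\}\}$. By Proposition~\ref{prop: SW}(2), the orbits $A\Lam\varsubsetneq H(\PPP)\Lam$ carry homogeneous measures $\mu_1$ and $\mu_2$, with algebras $F\oplus F$ and $F=\Q[\Theta]$. Every lattice in $H(\PPP)\Lam$ is mapped into itself by $\Theta$. So for $N\ge N_0$,
$$
\frac{\theta^2}{N^2+4r}\le\kappa(\Lam)=\kappa_{\mu_1}\le\kappa_{\mu_2}\le\frac{\theta^2}{N^2+4r}.
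$$
These values are less than $1$ and tend to $1$, so we get infinitely many pairs.

(2) Let $\OO$ be the ring of integers of $F$, embedded as a lattice by the real embeddings of $F$. By Theorem~\ref{thm: main}, $\kappa(\OO)<1$. View $\OO^2$ as a lattice in $\R^n$, and let $\PPP$ pair the two coordinates belonging to each embedding. Then $\SL_2(\OO)$ acts through $H(\PPP)$.

As the prime $p$ tends to infinity, the rescaled sublattices of index $p$ in a fixed lattice become equidistributed in $\Xn$, see \cite{GM}. The set where $\kappa>\kappa(\OO)$ is open and nonempty. So there are a prime $p$, unramified in $F$, and a subgroup $L\subset\OO^2$ of index $p$ with $\kappa(L)>\kappa(\OO)$.

The trace form on $\OO/p\OO$ is nondegenerate, so for some $w\in(\OO/p\OO)^2$,
$$L=\{(x_1,x_2)\in\OO^2:\Tr(w_1x_1+w_2x_2)\equiv0\bmod p\}.$$
Since $\OO/p\OO$ is a product of fields, two elementary operations bring $w$ to the form $(0,w_2')$. Lifting them to $\SL_2(\OO)$, we find that $H(\PPP)L$ contains a lattice of the form $\OO\oplus L'$. After rescaling, let $\mu_1$ and $\mu_2$ be the homogeneous measures on $A(\OO\oplus L')$ and $H(\PPP)L$. They have the required algebras, and
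\[\kappa_{\mu_1}=\kappa(\OO)\kappa(L')\le\kappa(\OO)<\kappa(L)\le\kappa_{\mu_2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: converse}]
The non-essential case is contained in Theorem~\ref{thm: main}. An essential inclusion is a direct sum of diagonal inclusions $K_j\subset K_j^{s_j}$, where the $K_j$ are fields. Since $\dim_\Q B_1\le5$, for each $j$ we have $s_j=1$, or $K_j=\Q$, or $s_j=[K_j:\Q]=2$.

Each summand is realized by a nested pair with equal generic values. In the first case take the diagonal orbit of a lattice in $K_j$ for both measures. In the second take $A\Z^{s_j}\subset\mathcal L_{s_j}$. In the third use Theorem~\ref{thm: essential}(1). Now form the direct sum of the lattices, and the disjoint unions of the partitions. By Proposition~\ref{prop: SW}(1) the generic values multiply, so they remain equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: exact}]
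Suppose the statement fails for some $r$. Diagonal maps commute with $\Theta$. So for an infinite sequence of values of $N$ there are packing lattices $\Lam_N$ with $\Theta\Lam_N\subset\Lam_N$ and
\begin{equation}\label{eq: too dense}
\Vol(\Lam_N)<\frac{(\theta-\theta')^2}{\theta^2}=1+O(N^{-2}).
\end{equation}
Apply Proposition~\ref{prop: stability} to the Haar measure on $\mathcal L_4$. The excess is $O(N^{-2})$, and along a subsequence $\Lam_N=h_N\Lam_\infty$. Let $\Sigma\df\diag(1,1,0,0)$. In Steps 1 and 2 we show that
\begin{equation}\label{eq: claim}
h\in U,\ \ h\Lam_\infty\subset\Q^4\quad\Longrightarrow\quad h\Sigma h^{-1}\text{ is rational and differs from }\Sigma.
\end{equation}
In Step 3 we show that \eqref{eq: claim} is impossible.

\medskip
\noindent\textbf{Step 1.}
Fix such an $h$, and put $g=h_Nh^{-1}$ and $M\df g^{-1}\Theta g$. Then $M/N\to h\Sigma h^{-1}$. The matrix $M$ maps the fixed rational lattice $h\Lam_\infty$ into itself. So its entries lie in $\frac1q\Z$ for some $q$ independent of $N$. By Lemma~\ref{lem: cycles},
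\begin{equation}\label{eq: two cycles}
M_{ii}=\Theta_{ii}+O(1/N),\qquad M_{ij}M_{ji}\ll1\quad(i\ne j).
\end{equation}
Since $\theta=N+O(1/N)$ and $\theta'=O(1/N)$, the diagonal of $M$ is exactly $(N,N,0,0)$. Write $M$ in $2\times2$ blocks as
$$
M=\begin{pmatrix}N+a&b\\ c&d\end{pmatrix},
$$
where scalars stand for scalar matrices. The blocks $a$ and $d$ have zero diagonal, so $a^2=\alpha$ with $\alpha\df a_{12}a_{21}$. The equation $M^2=NM+r$ gives
\begin{equation}\label{eq: blocks}
bc=(r-\alpha)-Na,\qquad ab=-bd,\qquad ca=-dc.
\end{equation}

We claim that $\alpha<0$. We have $M-\theta'=(\theta-\theta')g^{-1}\Sigma g$. Comparing upper left blocks gives
$$\theta+a=(\theta-\theta')\,(g^{-1})_{\{1,2\}}\,g_{\{1,2\}}.$$
Take determinants, and use Jacobi's identity $\det(g^{-1})_{\{1,2\}}=\det g_{\{3,4\}}/\det g$. The principal minors of $g$ are at least $1$, and $\det g=\Vol(\Lam_N)$. So \eqref{eq: too dense} yields
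$$
\theta^2-\alpha=(\theta-\theta')^2\,\frac{\det g_{\{1,2\}}\det g_{\{3,4\}}}{\det g}>\theta^2,
$$
as claimed.

\medskip
\noindent\textbf{Step 2.}
Since $\alpha<0$, we have $\det(bc)=(r-\alpha)^2-N^2\alpha>0$. So $b$ and $c$ are invertible, $d=-b^{-1}ab$, and $d_{12}d_{21}=\alpha$. If two nonzero elements of $\frac1q\Z$ have bounded product, then both have absolute value $\asymp1$. By \eqref{eq: two cycles} this applies to $a_{12},a_{21}$ and to $d_{12},d_{21}$. The last two equations in \eqref{eq: blocks} now give
\begin{align*}
b_+&\df|b_{11}|\asymp|b_{22}|,&b_-&\df|b_{12}|\asymp|b_{21}|,\\
c_+&\df|c_{11}|\asymp|c_{22}|,&c_-&\df|c_{21}|\asymp|c_{12}|.
\end{align*}
By \eqref{eq: two cycles}, both $b_+c_+$ and $b_-c_-$ are bounded. The $(1,1)$ entry of $bc$ is $r-\alpha\ne0$, so they are not both zero. The $(1,2)$ entry of $bc$ is $-Na_{12}$, so
$$b_+c_-+b_-c_+\gg N.$$

Suppose $b_+c_+\ne0$. Then $b_+\asymp c_+\asymp1$, so one of $b_-,c_-$ is $\gg N$. Their product is bounded and they lie in $\frac1q\Z$, so the other one is zero. The case $b_-c_-\ne0$ is the same, with the two signs exchanged. In either case one of the matrices $b,c$ is bounded.

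Along a subsequence, then, $a$, $d$ and one of $b,c$ are constant. By the first equation in \eqref{eq: blocks},
$$
h\Sigma h^{-1}=\lim\frac MN=\begin{pmatrix}I&0\\-b^{-1}a&0\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}I&-ac^{-1}\\0&0\end{pmatrix}.
$$
Since $a\ne0$, this proves \eqref{eq: claim}.

\medskip
\noindent\textbf{Step 3.}
Write $\Lam_\infty=g_\infty\Z^4$. By Proposition~\ref{prop: stability}(3) there is $h\in U$ with $hg_\infty$ rational. For this $h$, \eqref{eq: claim} shows that
$$\Sigma'\df g_\infty^{-1}\Sigma g_\infty=(hg_\infty)^{-1}(h\Sigma h^{-1})(hg_\infty)$$
is rational. Consider the following equations for a $4\times4$ matrix $Y$:
$$
Y\Sigma'=\Sigma Y,\qquad(Yg_\infty^{-1}v)_i=1\quad\text{for all $i$ and all }v\in S_i.
$$
They are linear with rational coefficients, and $Y=g_\infty$ is a solution. So there are rational solutions $Y$ arbitrarily close to $g_\infty$. For a close enough one, $h'\df Yg_\infty^{-1}$ lies in $U$, satisfies $h'\Lam_\infty\subset\Q^4$, and commutes with $\Sigma$. This contradicts \eqref{eq: claim}.
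\end{proof}

\end{document}
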